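# The ℓ-torsion and the groups of points in every isogeny class of abelian varieties over a finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over $\mathbb F_q$ and let $\ell\nmid q$ be a prime. Rybakov classified the group schemes $B[\ell]$, for $B$ isogenous to $A$, when the Weil polynomial of $A$ is squarefree and when $A$ is a surface. We give the classification for every $A$. We also classify the groups $B(\mathbb F_q)$ in every isogeny class. In both problems, the partitions that occur are the integral spectra of Hermitian matrices with prescribed scalar diagonal blocks. They are cut out by an explicit finite list of linear inequalities.

## 1. Introduction

Let $A$ be an abelian variety over a finite field $\mathbb F_q$ of characteristic $p$, with Frobenius endomorphism $F$ and Weil polynomial $f_A$. Throughout, $B$ runs over the abelian varieties isogenous to $A$ over $\mathbb F_q$.

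### 1.1. Previous results

Rybakov [R1] reduced the classification of the $B[\ell]$ to the following problem. Given a semisimple, topologically nilpotent operator over an unramified extension of $\mathbb Q_\ell$, find its Jordan types on $T/\ell T$, where $T$ runs over the stable lattices.

He proved that the Newton polygon must lie on or above the Young polygon of the Jordan type, and that this suffices when the characteristic polynomial is squarefree. He also treated powers of a quadratic polynomial and all abelian surfaces. With repeated roots the polygon condition is no longer sufficient, and he left the general problem open.

The groups $B(\mathbb F_q)$ were classified by Rybakov for squarefree $f_A$ [R2], for surfaces [R3], and for two further families built from linear and quadratic factors [R4]. Kotelnikova [Ko] completed the case of threefolds using the Green–Klein theorem and Horn's inequalities. She credits that idea to a preprint of Meisner, whose main theorems she reports to be incorrect.

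To my knowledge, these are the best previous classifications. We solve both problems with no hypothesis on $f_A$ or $\dim A$.

### 1.2. New results

A *datum* is a finite list
$$D=((c_1,e_1),\dots,(c_s,e_s)),\qquad c_j\in\mathbb Q_{\ge0},\quad e_j\in\mathbb Z_{>0},$$
with repetitions allowed. Put $n=\sum e_j$. Let $\mathcal A(D)$ be the set of integer partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ satisfying:

**(H)** $\lambda$ is the spectrum of an $n\times n$ Hermitian matrix whose diagonal blocks are $c_1I_{e_1},\dots,c_sI_{e_s}$.

Partitions that differ only by trailing zeros are identified.

For any prime $\ell$, including $p$, put $T_\ell A=\varprojlim A[\ell^m](\overline{\mathbb F}_q)$ and $f_{A,\ell}=\det(t-F\mid T_\ell A)$. If $\ell\ne p$, then $f_{A,\ell}=f_A$. If $\ell=p$, it is the factor of $f_A$ whose roots are $p$-adic units. Write
$$f_{A,\ell}=\prod_i f_i^{e_i}$$
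with distinct monic irreducible $f_i\in\mathbb Z_\ell[t]$. By Hensel's lemma, each $f_i$ reduces modulo $\ell$ to a power of an irreducible polynomial.

Let $\varphi\in\mathbb F_\ell[t]$ be a monic irreducible factor of $f_{A,\ell}\bmod\ell$. Let $K_\varphi/\mathbb Q_\ell$ be the unramified extension of degree $\deg\varphi$. Choose a lift $\alpha\in K_\varphi$ of a root of $\varphi$ with $f_{A,\ell}(\alpha)\ne0$. For each $i$ with $f_i\equiv\varphi^{d_i}\pmod\ell$, put $h_i=v_\ell(f_i(\alpha))$. Let $D_\varphi$ be the datum consisting of $h_i$ copies of $(d_i/h_i,e_i)$ for each such $i$.

**Theorem 1 (torsion).** *Let $t$ act as $F$. Up to isomorphism, the $\mathbb F_\ell[t]$-modules $B[\ell](\overline{\mathbb F}_q)$ are exactly the modules*
$$\bigoplus_\varphi\bigoplus_j\mathbb F_\ell[t]/(\varphi^{\lambda^\varphi_j}),\qquad\text{with }\lambda^\varphi\in\mathcal A(D_\varphi)\text{ for every }\varphi .$$

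For $\ell\neq p$ this classifies the group schemes $B[\ell]$. For $\ell=p$ it classifies their étale parts.

No $\ell$-adic factorization is needed to find $D_\varphi$. For each $e$, take the Newton polygon of $\prod_{e_i=e}f_i(t+\alpha)$. Each side of width $d$ and height $h>0$ contributes $h$ copies of $(d/h,e)$.

Over a discrete valuation ring $O$ with uniformizer $\pi$, we say that $\bigoplus_j O/\pi^{\lambda_j}$ has *type* $\lambda$.

**Theorem 2 (points).** *Let $D_\ell$ consist of one pair $(v_\ell(1-\beta),e_\beta)$ for each distinct root $\beta$ of $f_{A,\ell}$, where $e_\beta$ is its multiplicity. A finite abelian group is isomorphic to some $B(\mathbb F_q)$ if and only if, for every prime $\ell$, the type of its $\ell$-primary part lies in $\mathcal A(D_\ell)$.*

Condition (H) can be tested by a finite computation. Write $s_\mu$ for a Schur function and $(a^b)$ for the partition with $b$ parts equal to $a$. For $\mathbf r=(r_1,\dots,r_s)$ with $0\le r_j\le e_j$, put $r=\sum r_j$ and
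$$\mathcal M(\mathbf r)=\Big\{\mu:\ s_\mu\text{ occurs in }\prod_j s_{((e_j-r_j)^{r_j})}\Big\}.$$
Each such $\mu$ has at most $r$ parts, each at most $n-r$. For any $\mu$ in this $r\times(n-r)$ rectangle, put
$$\lambda[\mu]=\sum_{k=1}^r\lambda_{\mu_k+r+1-k}.$$

**Proposition 3.** *Let $\lambda$ be a partition with at most $n$ parts, and let $N\geq1$ be an integer with all $Nc_j\in\mathbb Z$. Then (H) is equivalent to each of the following.*

**(I)** *$|\lambda|=\sum e_jc_j$, and $\lambda[\mu]\ge\sum r_jc_j$ for all $\mathbf r$ and all $\mu\in\mathcal M(\mathbf r)$.*

**(LR$_N$)** *$s_{N\lambda}$ occurs in $\prod_j s_{((Nc_j)^{e_j})}$.*

If all $e_j=1$, then only $\mu=\emptyset$ occurs, and (I) says that $\lambda$ majorizes $(c_j)$. This recovers the polygon conditions of [R1] and [R2]. If all $e_j\le2$, then $\mathcal M(\mathbf r)$ consists of all partitions of the number of $j$ with $(r_j,e_j)=(1,2)$.

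Proposition 3 belongs to the theory of Horn's problem [Fu]; compare [BLR] on sums of projections. We prove it along the way. The new results are Theorems 1 and 2 and the following local theorem behind them.

Let $K$ be a nonarchimedean local field with ring of integers $O$, uniformizer $\pi$, finite residue field $\kappa$, and valuation $v(\pi)=1$. Let $\gamma$ be an automorphism of a finite-dimensional $K$-vector space, and let $T$ run over the lattices with $\gamma T\subseteq T$. Define:

- $\mathcal S(\gamma)$, the set of types of the $O$-modules $T/\gamma T$;
- $\mathcal J(\gamma)$, the set of Jordan types of $\gamma$ on $T/\pi T$, when all eigenvalues of $\gamma$ have positive valuation.

**Theorem 4.**

*(a) Suppose $\gamma$ is diagonalizable over $\overline K$, with distinct eigenvalues $\beta_j$ of multiplicities $e_j$ and $v(\beta_j)\ge0$. Then $\mathcal S(\gamma)=\mathcal A(D)$ for $D=((v(\beta_j),e_j))_j$.*

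*(b) Let $P_i\ne t$ be distinct monic irreducible polynomials in $O[t]$ with $P_i\equiv t^{d_i}\pmod\pi$. Put $h_i=v(P_i(0))$. Let $\gamma$ be multiplication by $t$ on $\bigoplus_i(K[t]/P_i)^{e_i}$. Then $\mathcal J(\gamma)=\mathcal A(D)$, where $D$ consists of $h_i$ copies of $(d_i/h_i,e_i)$ for each $i$.*

Part (b) solves the problem posed in [R1, §2]. A zero eigenvalue can be removed by adding a scalar in $\pi O$, which changes neither the stable lattices nor the reductions.

### 1.3. Method and quoted results

For (a) we choose a general flag and construct a lattice adapted to it. The lattice comes from a linear version of Laffaille's theorem [La, Théorème 3.2], which we prove. This is the strategy of Fontaine and Rapoport [FR] for the converse of Mazur's inequality. Here repeated eigenvalues produce families of invariant subspaces, which we control by Schubert calculus.

Over $\kappa((y))$, the two problems are related by exchanging the variables of $\kappa[[x,y]]$. This exchange is unavailable over $\mathbb Q_\ell$. We pass between characteristics using the reduction method of Deligne and Lusztig [DL], in the affine form developed by He [He1, He2].

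Besides standard Schubert calculus and the Iwahori–Bruhat decomposition, we use the following three results and a theorem of He and Nie stated in §4.

- **(T1)** (Green, Klein; see [Ma, Ch. II].) If a finite $O$-module of type $\nu$ has a filtration with quotients of types $\nu^1,\dots,\nu^s$, then $s_\nu$ occurs in $\prod s_{\nu^j}$.
- **(T2)** (Klyachko and others; see [Fu].) If $s_\nu$ occurs in $\prod s_{\nu^j}$ and all these partitions have at most $n$ parts, then there are $n\times n$ Hermitian matrices with spectra $\nu^j$ whose sum has spectrum $\nu$.
- **(T3)** (Kleiman [Kl], in any characteristic.) Let $Z,Z'$ be subvarieties of a Grassmannian over an algebraically closed field. For $X$ in a dense open subset of the general linear group, $Z\cap XZ'$ is empty or of pure expected dimension.

Statements (T1) and (T2) follow from the usual case $s=2$ by induction.

## 2. Schubert calculus

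Let $V=\bigoplus V_j$ be a vector space over an algebraically closed field, with $\dim V_j=e_j$. Put
$$Z_{\mathbf r}=\Big\{\bigoplus W_j:\ W_j\subseteq V_j,\ \dim W_j=r_j\Big\}\subseteq \mathrm{Gr}(r,V).$$
For a complete flag $U_\bullet$, the Schubert variety
$$\Omega_\mu(U)=\{W:\ \dim(W\cap U_{n-r+k-\mu_k})\ge k\text{ for }1\le k\le r\}$$
has codimension $|\mu|$. Denote its class by $\sigma_\mu$.

**Lemma 5.**

*(i) If $\mu\in\mathcal M(\mathbf r)$, then $Z_{\mathbf r}$ meets $\Omega_\mu(U)$ for every flag $U$.*

*(ii) For $U$ in a dense open set of flags, the following holds for all $\mathbf r$ and $\nu$: if $Z_{\mathbf r}$ meets $\Omega_\nu(U)$, then $\nu\subseteq\mu$ for some $\mu\in\mathcal M(\mathbf r)$.*

*Proof.* The class $\sigma_\mu$ is $s_\mu$ evaluated at the Chern roots of the dual tautological bundle. On $Z_{\mathbf r}=\prod\mathrm{Gr}(r_j,V_j)$, this bundle is the direct sum of the corresponding bundles on the factors. We have
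$$s_\mu(x^{(1)},\dots,x^{(s)})=\sum c^\mu_{\nu^1,\dots,\nu^s}\prod_j s_{\nu^j}(x^{(j)}),$$
where $c^\mu_{\nu^1,\dots,\nu^s}$ is the coefficient of $s_\mu$ in $\prod s_{\nu^j}$. Integration over $Z_{\mathbf r}$ picks out the term with $\nu^j=((e_j-r_j)^{r_j})$ for all $j$. Thus, for $|\mu|=\dim Z_{\mathbf r}$, the number $[Z_{\mathbf r}]\cdot\sigma_\mu$ is positive exactly when $\mu\in\mathcal M(\mathbf r)$. This proves (i).

By (T3), for general $U$ the finitely many intersections $Z_{\mathbf r}\cap\Omega_\nu(U)$ are all proper. Suppose one is nonempty, of dimension $m$. Since $\sigma_1$ is ample, $[Z_{\mathbf r}]\cdot\sigma_\nu\sigma_1^m>0$. By Pieri's rule, $\sigma_\nu\sigma_1^m$ is a sum of classes $\sigma_\mu$ with $\mu\supseteq\nu$. One of them pairs positively with $[Z_{\mathbf r}]$. ∎

**Lemma 6.** *(LR$_N$) implies (H), and (H) implies (I).*

*Proof.* Assume (LR$_N$). Apply (T2) and divide by $N$. Then $\lambda$ is the spectrum of $\sum c_jX_jX_j^*$, where $X_j$ is an $n\times e_j$ matrix with $X_j^*X_j=I_{e_j}$. Form the square matrix
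$$X=(\sqrt{c_1}X_1\mid\dots\mid\sqrt{c_s}X_s).$$
The matrix $XX^*$ has spectrum $\lambda$. So does $X^*X$, whose diagonal blocks are $c_jI_{e_j}$. This gives (H).

Now let $H$ be as in (H). Taking traces gives $|\lambda|=\sum e_jc_j$. Choose an orthonormal eigenbasis, and let $U_i$ be spanned by the eigenvectors for $\lambda_n,\dots,\lambda_{n+1-i}$. For $\mu\in\mathcal M(\mathbf r)$, apply Lemma 5(i) to the block decomposition of $\mathbb C^n$. It gives $W=\bigoplus W_j$ in $Z_{\mathbf r}\cap\Omega_\mu(U)$.

The compression of $H$ to $W$ has trace $\sum r_jc_j$. On the other hand, $W$ has an orthonormal basis with $w_k\in U_{n-r+k-\mu_k}$, and then $\langle Hw_k,w_k\rangle\le\lambda_{\mu_k+r+1-k}$. Summing over $k$ gives (I). ∎

## 3. Proof of Theorem 4(a) and Proposition 3

**Lemma 7.** *Let $\gamma\in GL(V)$, and let $K'/K$ be finite with ramification index $N$. Suppose $V\otimes K'$ has a $\gamma$-stable filtration whose $j$-th quotient has dimension $e_j$, and that $\gamma$ acts on this quotient as a scalar $\beta_j$. The $\beta_j$ need not be distinct. Then every $\lambda\in\mathcal S(\gamma)$ satisfies (LR$_N$), and hence (H), for the datum $((v(\beta_j),e_j))_j$.*

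*Proof.* Let $T/\gamma T$ have type $\lambda$, and put $T'=T\otimes O_{K'}$. Then $T'/\gamma T'$ has type $N\lambda$. The induced filtration of $T'$ has free quotients of ranks $e_j$, on which $\gamma$ is injective. By the snake lemma, $T'/\gamma T'$ has a filtration with quotients $(O_{K'}/\beta_j)^{e_j}$. Apply (T1) and Lemma 6. ∎

For the converse, fix subspaces $0=U_0\subseteq U_1\subseteq\dots\subseteq U_n=V$, with equalities allowed, and integers $m_1\le\dots\le m_n$. For a subspace $W$ and a finitely generated $O$-submodule $M$ of $V$, put
$$\deg W=\sum_i m_i\dim\frac{W\cap U_i}{W\cap U_{i-1}},\qquad \Theta(M)=\sum_i\pi^{m_i}(M\cap U_i).$$
For lattices $M,M'$ in the same space, let $[M:M']$ be the valuation of the determinant of a linear map carrying $M$ onto $M'$.

Choose a basis of $M$ adapted to the saturated submodules $M\cap U_i$. Then $\Theta(M)$ is obtained by multiplying the basis vectors introduced at step $i$ by $\pi^{m_i}$. In particular, $\Theta(M)$ is a lattice in $KM$, and
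$$[M:\Theta(M)]=\deg(KM).\tag{1}$$

**Lemma 8 (linear form of Laffaille's theorem).** *Suppose $\deg W\ge v(\det\gamma|_W)$ for every $\gamma$-stable subspace $W$, with equality for $W=V$. Then $V$ contains a lattice $T$ with $\gamma T=\Theta(T)$.*

*Proof.* We use induction on $\dim V$, and assume $V\neq0$. The map $\Phi=\gamma^{-1}\Theta$ preserves inclusions and commutes with scalars. By (1), $[L:\Phi L]=0$ for every lattice $L$ in $V$.

Fix a lattice $L_0$ and define
$$L_k=\Phi^kL_0,\qquad M_0=L_0,\qquad M_{k+1}=L_0\cap\Phi M_k.$$
By induction, the $M_k$ decrease.

*Step 1: $M_m\not\subseteq\pi L_0$ for every $m\geq1$.* Let $\delta_k$ be the least integer with $\pi^{\delta_k}L_k\subseteq L_0$. Since $[L_0:L_k]=0$, we have $\delta_k\ge0$.

There is $k\ge m$ with $\delta_k\ge\max(\delta_{k-1},\dots,\delta_{k-m})$. Otherwise the maxima of successive blocks of $m$ terms would form a strictly decreasing infinite sequence of nonnegative integers.

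For this $k$ we have $\pi^{\delta_k}L_{k-m+i}\subseteq L_0$ for $0\le i\le m$. Induction on $i$ gives $\pi^{\delta_k}L_{k-m+i}\subseteq M_i$. Hence $M_m$ contains $\pi^{\delta_k}L_k$, which is not contained in $\pi L_0$.

*Step 2: a solution in a nonzero subspace.* The sets $M_k\setminus\pi L_0$ are compact, nonempty and decreasing, so $M=\bigcap M_k$ is nonzero.

We have $\bigcap_k\Theta(M_k)=\Theta(M)$. Indeed, write an element of the left side as $\sum_i\pi^{m_i}z_{i,k}$ with $z_{i,k}\in M_k\cap U_i$, and pass to a subsequence along which every $z_{i,k}$ converges.

Since $\gamma M\subseteq\Theta(M_k)$ for all $k$, we get $\gamma M\subseteq\Theta(M)$. Thus $W=KM$ is $\gamma$-stable, and (1) gives $v(\det\gamma|_W)\ge\deg W$. The hypothesis forces equality, so $\gamma M=\Theta(M)$.

*Step 3: induction.* Give $V/W$ the image filtration. For stable $W_1\supseteq W$, both $\deg$ and $v(\det\gamma)$ are additive on $0\to W\to W_1\to W_1/W\to0$. They agree on $W$, so $V/W$ satisfies the hypothesis. Let $M'$ be a solution in $V/W$.

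By lifting an adapted basis of $V/W$, choose a complement $W'$ of $W$ with $U_i=(U_i\cap W)\oplus(U_i\cap W')$ for all $i$. Identify $W'$ with $V/W$ and write
$$\gamma=\begin{pmatrix}\gamma_1&X\\0&\gamma_2\end{pmatrix}.$$
Choose $c$ so large that $\pi^cXM'\subseteq\gamma_1M$. Then $T=M\oplus\pi^cM'$ satisfies
$$\gamma T=\gamma_1M\oplus\pi^c\gamma_2M'=\Theta(T).\qquad∎$$

**Lemma 9.** *In the setting of Theorem 4(a), every partition $\lambda$ with at most $n$ parts that satisfies (I) belongs to $\mathcal S(\gamma)$.*

*Proof.* Apply Lemma 5(ii) to the eigenspace decomposition of $V\otimes\overline K$. Since $K$ is infinite, $GL_n(K)$ is Zariski dense in $GL_n(\overline K)$. We may therefore choose the general flag $U$ to be defined over $K$. Put $m_i=\lambda_{n+1-i}$.

Let $W\subseteq V$ be $\gamma$-stable. Then $W\otimes\overline K$ lies in some $Z_{\mathbf r}$. Write the positions at which $\dim(W\cap U_i)$ jumps as $n-r+k-\nu_k$, for $1\le k\le r$. Then $W\otimes\overline K\in\Omega_\nu(U)$ and $\deg W=\lambda[\nu]$.

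By Lemma 5(ii), $\nu\subseteq\mu$ for some $\mu\in\mathcal M(\mathbf r)$. As $\lambda$ is decreasing,
$$\deg W=\lambda[\nu]\ge\lambda[\mu]\ge\sum r_jv(\beta_j)=v(\det\gamma|_W).$$
For $W=V$, equality holds by the condition on $|\lambda|$. Lemma 8 gives a lattice with $\gamma T=\Theta(T)\subseteq T$, and $T/\Theta(T)$ has type $\lambda$. ∎

Lemma 7 gives $\mathcal S(\gamma)\subseteq\mathcal A(D)$, and Lemmas 6 and 9 give the reverse inclusion. This proves **Theorem 4(a)**.

For **Proposition 3**, it remains to show that (I) implies (LR$_N$). Take a diagonal $\gamma$ over $\mathbb Q_2$ with distinct eigenvalues of valuations $Nc_j$ and multiplicities $e_j$. Condition (I) is homogeneous, so Lemma 9 gives $N\lambda\in\mathcal S(\gamma)$. Now apply Lemma 7 with $K'=K$. ∎

## 4. Passing between local fields

Fix coprime positive integers $a,b$. Call $\gamma\in GL_n(K)$ *pure* if all its eigenvalues have valuation $a/b$. In that case $b\mid n$.

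A *$\gamma$-chain* is a decreasing sequence of lattices $(\Lambda_i)_{i\in\mathbb Z}$ with
$$\gamma\Lambda_i=\Lambda_{i+a},\qquad\pi\Lambda_i=\Lambda_{i+b}.$$
Let $\Gamma=\kappa[x^{\pm1},y^{\pm1}]$, graded by $\deg x=a$ and $\deg y=b$. Then $\operatorname{gr}\Lambda=\bigoplus_i\Lambda_i/\Lambda_{i+1}$ is a graded $\Gamma$-module, with $x$ acting as $\gamma$ and $y$ as $\pi$. Let $\mathcal G(\gamma)$ be the set of isomorphism classes of graded modules obtained from $\gamma$-chains.

We have $\Gamma_0=\kappa[u^{\pm1}]$ with $u=x^b/y^a$, and $\Gamma$ contains a unit of degree one. So a graded $\Gamma$-module $C$ is determined by the $\kappa[u]$-module $C_0$. If $C\in\mathcal G(\gamma)$, every $C_i$ has dimension $n/b$.

**Proposition 10.** *Let $\gamma\in GL_n(K)$ be pure and let $\lambda\in\mathcal J(\gamma)$. There is $C\in\mathcal G(\gamma)$ with the following property. For every local field $K'$ with residue field $\kappa$ and a chosen uniformizer $\pi'$, and every $\gamma'\in GL_n(K')$,*
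$$C\in\mathcal G(\gamma')\quad\Longrightarrow\quad\lambda\in\mathcal J(\gamma').$$

The case $n=1$ is immediate, so assume $n\ge2$. We first fix notation.

Extend the standard basis $\epsilon_0,\dots,\epsilon_{n-1}$ of $K^n$ to all integer indices by $\epsilon_{i+n}=\pi\epsilon_i$. Put $L_i=\sum_{j\ge i}O\epsilon_j$. Let $I$ be the Iwahori subgroup stabilizing every $L_i$.

Let $\widetilde W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$. It embeds in $GL_n(K)$ by $w\epsilon_i=\epsilon_{w(i)}$, and
$$GL_n(K)=\bigsqcup_{w\in\widetilde W}IwI.$$
For $i\in\mathbb Z/n$, the simple reflection $s_i$ exchanges $i-1$ and $i$, periodically. It fixes $L_j$ for $j\not\equiv i\pmod n$.

Write $|w|$ for the length of $w$. The elements of length zero are the powers of $\tau:i\mapsto i+1$. This element normalizes $I$ and satisfies $\tau^n=\pi$ and $\tau s_i\tau^{-1}=s_{i+1}$.

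For $X\in IwI$ we have
$$\operatorname{length}\big((L_i+XL_j)/L_i\big)=\#\{k\ge j:\ w(k)<i\}.\tag{2}$$
These numbers determine $w$.

**Theorem (He–Nie [HN]; see [He1, Theorem 2.3]).** *Every $w\in\widetilde W$ can be transformed, by successive conjugations by simple reflections none of which increases the length, into an element $w_1\xi$ of the following form. There is a set $J$ of simple reflections generating a finite group $W_J$ such that:*

- *$w_1\in W_J$;*
- *$\xi$ has minimal length in $W_J\xi$, and $\xi J\xi^{-1}=J$;*
- *$|\xi^m|=m|\xi|$ for all $m\ge1$.*

The cited statement applies to $\widetilde W/\langle\tau^n\rangle$, the extended affine Weyl group of $PGL_n$. It lifts to $\widetilde W$ because $\tau^n$ is central of length zero.

*Proof of Proposition 10.* Let $\mathcal W(\gamma)$ be the set of $w$ such that $IwI$ contains a conjugate of $\gamma$.

*Step 1: $\mathcal W(\gamma)$ determines $\mathcal J(\gamma)$.* Put $n_i=\sum_j\min(i,\lambda_j)$. Let $Y_\lambda$ be the set of $X\in GL_n(K)$ such that
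$$XL_0\subseteq L_0,\qquad L_0\cap X^{-1}L_{n-n_i}=L_{n-n_{i+1}}\quad(i\ge0).$$
These conditions say that the kernel of $X^i$ on $L_0/\pi L_0$ is $L_{n-n_i}/L_n$ for every $i$. Hence $\lambda\in\mathcal J(\gamma)$ if and only if $\gamma$ is conjugate into $Y_\lambda$.

The set $Y_\lambda$ is invariant under left and right multiplication by $I$. Whether $w\in\widetilde W$ lies in $Y_\lambda$ is a condition on the permutation $w$, independent of $K$. It therefore suffices to prove:

> (∗) For every $w\in\mathcal W(\gamma)$ there is $C\in\mathcal G(\gamma)$ such that $C\in\mathcal G(\gamma')$ implies $w\in\mathcal W(\gamma')$.

*Step 2: reduction of length.* For a simple reflection $s$, the following rules hold for every invertible matrix $\eta$ over every local field.

1. If $|sws|=|w|$, then $w\in\mathcal W(\eta)$ if and only if $sws\in\mathcal W(\eta)$.
2. If $|sws|=|w|-2$, then $w\in\mathcal W(\eta)$ if and only if $sw\in\mathcal W(\eta)$ or $sws\in\mathcal W(\eta)$.

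In rule 1 we may assume $sws\neq w$. Then $|sw|\ne|ws|$ by [DL, Lemma 1.6.4]. After exchanging $w$ and $sws$ if necessary, we have $|sw|<|w|$. This inequality also holds in rule 2.

Thus $IwI=(IsI)(IswI)$. A conjugacy class meets this set if and only if it meets $(IswI)(IsI)$. The latter product is $IswsI$ in case 1 and $IswI\cup IswsI$ in case 2. This proves the rules.

We prove (∗) by induction on $|w|$. Follow the conjugations in the He–Nie theorem, applying the rules to both $\gamma$ and $\gamma'$. If the length drops, the first drop reduces (∗) to a shorter element of $\mathcal W(\gamma)$. Otherwise we may assume $w=w_1\xi$. After conjugating $\gamma$, we may also assume $\gamma\in IwI$.

*Step 3: $|\xi|=0$.* Let $\mathcal P=IW_JI$, a compact subgroup. For $s\in J$, put $s'=\xi^{-1}s\xi\in J$. Then
$$(IsI)(I\xi I)=Is\xi I=(I\xi I)(Is'I).$$
So the sets $\mathcal P$ and $I\xi I$ commute. Also $(I\xi I)^m=I\xi^mI$, since the lengths add. Hence $\gamma^m\in\mathcal P\xi^mI$ for all $m\geq1$, and
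$$\pi^{-am}\xi^{bm}\in\mathcal P\,(\pi^{-a}\gamma^b)^m\,I.$$

By purity, the eigenvalues of $\pi^{-a}\gamma^b$ are units. It therefore fixes a lattice, and its powers lie in a compact group. A compact set meets only finitely many double cosets of $I$. Thus the lengths $|\pi^{-am}\xi^{bm}|=bm|\xi|$ are bounded, and $|\xi|=0$.

*Step 4: construction of $C$.* Put $n'=n/b$. Comparing valuations of determinants gives $\xi=\tau^{an'}$, so $\gamma\in\mathcal P\tau^{an'}$.

Regard $J$ as a subset of $\mathbb Z/n$. It is proper because $W_J$ is finite. It is invariant under translation by $an'$, hence by $\gcd(an',bn')=n'$. Choose an integer $c$ whose class is not in $J$, and put $\Lambda_i=L_{c+n'i}$. Each $\Lambda_i$ is fixed by $\mathcal P$, so $\Lambda$ is a $\gamma$-chain. Let $C=\operatorname{gr}\Lambda$.

Suppose $\Lambda'$ is a $\gamma'$-chain with $\operatorname{gr}\Lambda'\cong C$. Consider the lattices $M$ with $\Lambda_i\supseteq M\supseteq\Lambda_{i+1}$ for some $i$. The graded isomorphism gives a bijection $M\mapsto M'$ from these to the corresponding lattices for $\Lambda'$. It preserves inclusions, sums and lengths of quotients, and
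$$(\pi M)'=\pi'M',\qquad(\gamma M)'=\gamma'M'.$$

Every $L_j$ is such a lattice. Their images form a chain with one-dimensional quotients and $L'_{j+n}=\pi'L'_j$. After a change of basis, this is the standard chain over $K'$. The numbers (2) for $\gamma'$ then equal those for $\gamma$. Hence $w\in\mathcal W(\gamma')$. ∎

## 5. Proof of Theorem 4(b)

### 5.1. Exchanging the variables

Let $g\in\kappa[x,y]$ vanish at the origin and be divisible by neither $x$ nor $y$. By Weierstrass division, $R_g=\kappa[[x,y]]/(g)$ is free over $\kappa[[y]]$ of rank $\operatorname{ord}g(x,0)$, and is generated by $x$ as a $\kappa[[y]]$-algebra. The symmetric statement also holds. In $R_g$ each variable divides a power of the other, so we may put
$$Q_g=R_g[1/x]=R_g[1/y].$$

**Lemma 11.** *Let $V$ be a finitely generated $Q_g$-module. Regard $x$ as a $\kappa((y))$-linear operator and $y$ as a $\kappa((x))$-linear operator. Then*
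$$\mathcal J(x\mid V)=\mathcal S(y\mid V).$$

*Proof.* The $x$-stable $\kappa[[y]]$-lattices are the finitely generated $R_g$-submodules $T$ that generate $V$ over $Q_g$. So are the $y$-stable $\kappa[[x]]$-lattices. For such a $T$, the Jordan type of $x$ on $T/yT$ is the type of $T/yT$ as a $\kappa[[x]]$-module. ∎

### 5.2. One irreducible factor

Let $P=\sum p_it^i\in O[t]$ be monic and irreducible of degree $d$, with $P\equiv t^d\pmod\pi$ and $h=v(P(0))<\infty$. Write
$$h=am,\qquad d=bm,\qquad\gcd(a,b)=1.$$
Let $\gamma$ be multiplication by $t$ on $(K[t]/P)^e$. All roots of $P$ have valuation $a/b$. Hence $\gamma$ is pure and
$$ai+b\,v(p_i)\ge ad\quad\text{for all }i.\tag{3}$$
Equality in (3) requires $b\mid i$. Define
$$\rho(u)=\sum_{j=0}^m\overline{p_{bj}\pi^{aj-h}}\;u^j\in\kappa[u],\qquad G(x,y)=y^h\rho(x^b/y^a).$$
Then $\rho$ is monic of degree $m$ with $\rho(0)\neq0$. The polynomial $G$ is homogeneous of degree $ad$ in $\Gamma$. Put $C^\circ=(\Gamma/G)^e$, so that $C^\circ_0=(\kappa[u]/\rho)^e$.

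**Lemma 12.**

*(i) $C^\circ\in\mathcal G(\gamma)$.*

*(ii) $\rho$ is a power of an irreducible polynomial.*

*(iii) Every $C\in\mathcal G(\gamma)$ is killed by $G$, and $u$ has characteristic polynomial $\rho^e$ on $C_0$.*

*Proof.* (i) By taking direct sums, we may assume $e=1$. Let $\Lambda_k$ be spanned over $O$ by the $\pi^jt^i$ with $0\le i<d$, $j\in\mathbb Z$ and $ai+bj\ge k$. Then $\pi\Lambda_k=\Lambda_{k+b}$ and $\dim\Lambda_k/\Lambda_{k+1}=m$.

By (3), $t\Lambda_k\subseteq\Lambda_{k+a}$. Both have colength $h=am$ in $\Lambda_k$, so they are equal. The module $\operatorname{gr}\Lambda$ is generated by the class of $1$, and the relation $P(t)=0$ shows that $G$ kills it. Comparing dimensions in each degree gives $\operatorname{gr}\Lambda\cong\Gamma/G$.

(ii) For this chain, $t^b/\pi^a$ has characteristic polynomial $\rho^b$ on $\Lambda_0/\pi\Lambda_0$. Its characteristic polynomial on the field $K[t]/P$ is a power of an irreducible polynomial. By Hensel's lemma, so is the reduction.

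(iii) For any $\gamma$-chain, $P(\gamma)=0$ induces multiplication by $G$ from $C_k$ to $C_{k+ad}$. So $G$ kills $C$, and $\rho(u)$ kills $C_0$. Since $\dim C_0=me$, the last assertion follows from (ii). ∎

Next we construct an operator in equal characteristic for which $C^\circ$ is the only possible graded module. Choose integers $i_0,j_0$ with
$$0\le j_0<a,\qquad ai_0+bj_0=ad+1.$$
Then $i_0>0$. For an integer $N>d$, put
$$g=G+x^{i_0}y^{j_0}+x^Ny.\tag{4}$$
We have $\operatorname{ord}g(x,0)=d$, $g(0,y)=\rho(0)y^h$ and $\deg_yg=h$. In particular, $Q_g=\kappa((x))[y]/(g)$, and $Q_g$ has dimension $d$ over $\kappa((y))$.

**Lemma 13.**

*(i) As a polynomial in $y$ over $\kappa((x))$, $g$ has all its roots of valuation $d/h$. For all but finitely many $N$, these roots are distinct and avoid any given finite set.*

*(ii) The operator $x$ on $Q_g^e$ over $\kappa((y))$ is pure, and $\mathcal G(x\mid Q_g^e)\subseteq\{C^\circ\}$.*

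*Proof.* Every monomial $x^iy^j$ of $g$ satisfies $ai+bj\ge ad$, and both $x^d$ and $y^h$ occur.

(i) The assertion about valuations follows from the Newton polygon. Put $g_0=g-x^Ny$, which does not depend on $N$. A multiple root of $g$ is a root of $g_0-y\,\partial_yg_0$. This polynomial is nonzero because $g_0(x,0)\ne0$. So it suffices to avoid a fixed finite set of roots. Zero is never a root of $g$, and a given nonzero element is a root for at most one $N$.

(ii) An eigenvalue $\beta$ of $x$ has positive valuation and satisfies $g(\beta,y)=0$. If $v(\beta)<a/b$, the term $\beta^d$ has strictly smaller valuation than every other term. If $v(\beta)>a/b$, the same is true of $\rho(0)y^h$. Both cases are impossible, so $x$ is pure.

Let $\Lambda$ be an $x$-chain and $C=\operatorname{gr}\Lambda$. The Laurent monomial $z=x^{i_0}y^{j_0-h}$ has degree one, so $z\Lambda_0=\Lambda_1$. Dividing $g=0$ by $y^h$ gives the operator identity
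$$\rho(u)=-z(1+z'),$$
where $z'$ is a Laurent monomial of degree $aN+b-ad-1>0$. The operator $1+z'$ is bijective on $\Lambda_0$. Hence $\rho(u)$ is injective on the $\kappa[u]$-module $\Lambda_0$, and
$$C_0=\Lambda_0/\rho(u)\Lambda_0.$$

Write $\rho=\psi^k$ with $\psi$ irreducible. Since $\psi(u)$ is injective on $\Lambda_0$, the quotients $\psi^iC_0/\psi^{i+1}C_0$ for $0\le i<k$ all have the same dimension. Therefore $C_0$ is free over $\kappa[u]/\rho$. Its dimension over $\kappa$ is $de/b=me$, so its rank is $e$. Thus $C\cong C^\circ$. ∎

**Proposition 14.** *Let $D$ consist of $h$ copies of $(d/h,e)$. Choose $g$ as in (4) with distinct roots in $y$. Then*
$$\mathcal J(\gamma)=\mathcal J(x\mid Q_g^e)=\mathcal A(D).$$

*Proof.* The second equality follows from Lemma 11, Lemma 13(i), and Theorem 4(a) over $\kappa((x))$.

Let $\lambda\in\mathcal J(x\mid Q_g^e)$, and apply Proposition 10 to this operator. By Lemma 13(ii), the resulting module is $C^\circ$. It lies in $\mathcal G(\gamma)$ by Lemma 12(i). Hence $\lambda\in\mathcal J(\gamma)$.

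Conversely, let $\lambda\in\mathcal J(\gamma)$, and take $C\in\mathcal G(\gamma)$ from Proposition 10. Define
$$\Lambda'_k=\prod_{i\ge k}C_i,\qquad V'=\bigcup_k\Lambda'_k.$$
By Lemma 12(iii), $V'$ is a $Q_G$-module. It has dimension $de$ over $\kappa((y))$, and $\Lambda'$ is an $x$-chain with graded module $C$. Therefore
$$\lambda\in\mathcal J(x\mid V')=\mathcal S(y\mid V').$$

The operator $y$ need not be semisimple, but we show that Lemma 7 applies to it. We have
$$V'=\bigoplus_{j=0}^{a-1}\kappa((x))\otimes_\kappa y^jC_0,\qquad y^a=x^bu^{-1}.$$
So the characteristic polynomial of $y$ is $\det(Y^a-x^bu^{-1}\mid C_0)$. By Lemma 12(iii), this is a nonzero constant times $G(x,Y)^e$. Moreover, $y$ is annihilated by $G(x,Y)$, which has degree $h$ in $Y$ and all its roots of valuation $d/h$.

Pass to a splitting field, and let $\beta$ be a root of $G(x,Y)$ of multiplicity $k$. The generalized eigenspace of $\beta$ has dimension $ke$, and its Jordan blocks have size at most $k$. So there are at least $e$ blocks, and at most $e$ blocks of size $k$.

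Take one eigenvector from each of $e$ largest blocks. The quotient by their span has dimension $(k-1)e$ and blocks of size at most $k-1$. Repeat this, and do the same for every root. We obtain a stable filtration with $h$ quotients of dimension $e$, on each of which $y$ is a scalar of valuation $d/h$. Lemma 7 gives $\lambda\in\mathcal A(D)$. ∎

### 5.3. Several factors

The next lemma is the analogue for Jordan types of the extension argument in [Ko, §3].

**Lemma 15.** *Let $\gamma_1,\gamma_2$ be automorphisms of $V_1,V_2$ with coprime characteristic polynomials and eigenvalues of positive valuation. Then $\mathcal J(\gamma_1\oplus\gamma_2)$ is the set of Jordan types of the matrices*
$$\begin{pmatrix}N_1&X\\0&N_2\end{pmatrix}$$
*over $\kappa$, where $N_i$ is nilpotent of a type in $\mathcal J(\gamma_i)$ and $X$ is arbitrary. In particular, it depends only on $\kappa$, $\mathcal J(\gamma_1)$ and $\mathcal J(\gamma_2)$.*

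*Proof.* A stable lattice $T$ is an extension of a stable lattice in $V_2$ by $T\cap V_1$. So its reduction has the stated form.

Conversely, lift each $N_i$ to the matrix of $\gamma_i$ in a basis of a suitable stable lattice, and lift $X$ arbitrarily. Since the characteristic polynomials are coprime, the resulting block triangular matrix is conjugate over $K$ to $\gamma_1\oplus\gamma_2$. ∎

*Proof of Theorem 4(b).* Write $\gamma=\bigoplus\gamma_i$ according to the $P_i$. For each $i$ choose $g_i$ as in (4). By Lemma 13(i), we can arrange that $\prod g_i$ has distinct roots in $y$. Put $V_i^\flat=Q_{g_i}^{e_i}$ and $V^\flat=\bigoplus V_i^\flat$.

The operators $x\mid V_i^\flat$ have pairwise disjoint spectra over $\kappa((y))$. Indeed, a common eigenvalue for $i\ne j$ would be a root of the nonzero resultant $\operatorname{Res}_y(g_i,g_j)\in\kappa[x]$. It would then be algebraic over $\kappa$, which is impossible for a nonzero element of positive valuation.

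Proposition 14 gives $\mathcal J(\gamma_i)=\mathcal J(x\mid V_i^\flat)$ for each $i$. Apply Lemma 15 repeatedly over $K$ and over $\kappa((y))$. Then apply Lemma 11 with $g=\prod g_i$, and finally Theorem 4(a). We obtain
$$\mathcal J(\gamma)=\mathcal J(x\mid V^\flat)=\mathcal S(y\mid V^\flat)=\mathcal A(D).\qquad∎$$

## 6. Abelian varieties

The reduction to lattices is standard; compare [R1, §2] and [R4, §2]. Put $V_\ell=T_\ell A\otimes\mathbb Q_\ell$. Frobenius is central in the semisimple algebra $\operatorname{End}(A)\otimes\mathbb Q$, so it acts semisimply on $V_\ell$. An isogeny identifies $T_\ell B$ with an $F$-stable lattice in $V_\ell$.

Conversely, suppose $F$-stable lattices $T'_\ell\subset V_\ell$ are given for finitely many primes $\ell$. After scaling, we may assume $T'_\ell\supseteq T_\ell A$. Then
$$\bigoplus_\ell T'_\ell/T_\ell A\subset A(\overline{\mathbb F}_q)$$
is a finite Galois-stable subgroup. The quotient $B$ of $A$ by the corresponding étale subgroup scheme has $T_\ell B\cong T'_\ell$ at these primes. This argument includes $\ell=p$.

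*Proof of Theorem 2.* For $T=T_\ell B$, the $\ell$-primary part of $B(\mathbb F_q)$ is
$$\ker(1-F\mid V_\ell/T)\cong T/(1-F)T.$$
By Theorem 4(a) with $\gamma=1-F$, the possible types form the set $\mathcal A(D_\ell)$. For $\ell\nmid f_A(1)$ this set contains only the empty partition. At the finitely many other primes, the lattices can be chosen independently. ∎

*Proof of Theorem 1.* We must classify the modules $T/\ell T$ for $F$-stable lattices $T\subset V_\ell$. The ring $R=\mathbb Z_\ell[t]/(\prod f_i)$ acts on $T$, and it is a product of complete local rings $R_\varphi$. Accordingly $V_\ell=\bigoplus V_\varphi$ and $T=\bigoplus T_\varphi$, where the $R_\varphi$-stable lattices $T_\varphi\subset V_\varphi$ can be chosen independently.

Let $O_\varphi$ be the ring of integers of $K_\varphi$. By Hensel's lemma, $R_\varphi$ has an $O_\varphi$-algebra structure for which $\gamma=t-\alpha$ lies in the maximal ideal. Then $R_\varphi=O_\varphi[\gamma]$. So the $T_\varphi$ are exactly the $\gamma$-stable $O_\varphi$-lattices in
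$$V_\varphi\cong\bigoplus_{f_i\equiv\varphi^{d_i}}(\mathbb Q_\ell[t]/f_i)^{e_i}.$$

The field $\mathbb Q_\ell[t]/f_i$ has degree $d_i$ over $K_\varphi$. Let $P_i$ be the minimal polynomial over $K_\varphi$ of $\gamma$ in this field. Then $P_i\equiv t^{d_i}\pmod\ell$ and
$$f_i(t)=\prod_{\sigma\in\operatorname{Gal}(K_\varphi/\mathbb Q_\ell)}P_i^\sigma(t-\sigma\alpha).$$
In particular, the $P_i$ are distinct. At $t=\alpha$ the factors with $\sigma\ne1$ are units, so $v_\ell(P_i(0))=h_i$. By Theorem 4(b), the Jordan types of $\gamma$ on $T_\varphi/\ell T_\varphi$ are exactly the members of $\mathcal A(D_\varphi)$.

Finally, $\varphi(t)$ is a unit multiple of $\gamma$ in $R_\varphi/\ell R_\varphi$, so their powers have the same kernels. Hence $\gamma$ has Jordan type $\lambda$ over $O_\varphi/\ell$ if and only if
$$T_\varphi/\ell T_\varphi\cong\bigoplus_j\mathbb F_\ell[t]/(\varphi^{\lambda_j}).\qquad∎$$

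## 7. An example

The polynomial $P=t^4-2t^2+9$ is an ordinary Weil polynomial for $q=3$. By Honda–Tate theory it belongs to an abelian surface $A_0/\mathbb F_3$. Take $A=A_0^2$, $\ell=2$ and $\alpha=1$. The Newton polygon of
$$P(t+1)=t^4+4t^3+4t^2+8$$
has one side, of width $4$ and height $3$. So the datum consists of three copies of $(4/3,2)$.

The Jordan types of $F-1$ on $B[2]$ are exactly the eleven partitions of $8$ with $\lambda_1\le4$ and $\lambda_2\ge2$.

The bound $\lambda_1\le4$ follows from $P(F)=0$, and (I) with $r=1$ gives $\lambda_2\ge4/3$. The second bound excludes $(4,1^4)$ and $(3,1^5)$. Both of these satisfy Rybakov's polygon condition and the bound from the minimal polynomial.

Ten of the eleven types come from products of two surfaces isogenous to $A_0$, whose types are $(4)$, $(3,1)$, $(2,2)$ and $(2,1,1)$.

The remaining type is $(3,3,2)$. Since $(2,1,1)$ majorizes $(\frac43,\frac43,\frac43)$, there are rank-one orthogonal projections $\Pi_1,\Pi_2,\Pi_3$ of $\mathbb C^3$ such that $\frac43\sum\Pi_j$ has spectrum $(2,1,1)$. Then $\frac43\sum(1-\Pi_j)$ has spectrum $(3,3,2)$. After embedding $\mathbb C^3$ in $\mathbb C^6$, the construction in Lemma 6 gives (H). So this type occurs in the isogeny class, although it occurs on no product of two surfaces.
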